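# One spectrum instead of b: the partial inverse Sturm–Liouville problem on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the potential on a metric tree is known outside a subtree with $b$ leaves. Bondarenko recovered it from $b$ infinite subspectra. We prove that, for almost all edge lengths, the first of these subspectra alone determines a generic integrable potential, unless two Dirichlet leaves share a neighbour. For arbitrary Dirichlet and Neumann conditions, and also for commensurate lengths, that subspectrum and one further eigenvalue suffice. For singular potentials and arbitrary lengths we find exactly which of the additional subspectra can generically be dropped.

## 1. Setting and results

### 1.1. The problem

Let $G=K\cup T$ be a compact metric tree, the union of two subtrees that meet in one interior vertex $w$. Let $L$ be the operator $-y''+qy$ on $G$ with real $q$. We impose continuity and Kirchhoff conditions at interior vertices and a fixed Dirichlet or Neumann condition at each boundary vertex. The potential is known on $K$ and is sought on $T$. It is either *integrable* or *singular*, that is, of class $W_2^{-1}$ (see Section 2).

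Root $K$ and $T$ at $w$, and erase all other vertices of degree two. Let $l=(l_e)_{e\in E}$ be the edge lengths of $T$, and let $b$ be the number of its leaves, not counting $w$. For a leaf $v$, let $L_v$ be $L$ with the Dirichlet and Neumann conditions interchanged at $v$.

A *branch* is an edge of $T$ together with everything beyond it. Two branches are *siblings* if they start at the same vertex. Two leaves are siblings if they have the same neighbour.

For a rooted tree $X$, let $|X|$ be its total length and $r_X$ its number of Dirichlet leaves. Let $D_X,N_X$ be its characteristic functions with the Dirichlet and the Kirchhoff condition at the root. Its Weyl function is $m_X=N_X/D_X$. We call $q$:

- *coprime* on $X$ if $D_X$ and $N_X$ have no common zero (for $X=T$ this is assumption $(A_4)$ of [1]);
- *nonresonant* if $D_B$ and $D_{B'}$ have no common zero for any distinct branches $B,B'$;
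- *separated* if the zero sets of $D_B$ and $D_{B'}$ are at positive distance for all siblings $B,B'$.

A property holds for *generic* $q$ if, for every $q$, it holds for $q+\sum_e t_e1_e$ for almost all constants $(t_e)$. Nonresonance is generic (Lemma 3).

A *competitor* is any potential $\tilde q$ of the same class as $q$ that agrees with $q$ on $K$. Its associated objects carry a tilde. Data *determine* $q$ if no other competitor shares them. **No genericity, smallness or closeness is assumed of competitors.**

A set $\Lambda$ of eigenvalues of $L$ is a *sufficient subspectrum* if $\Lambda\subset\operatorname{spec}\tilde L$ implies $\tilde m_T=m_T$. The same definition applies to $L_v$. There are concrete criteria.

**Proposition 1.** Let $\Lambda\subset\operatorname{spec}L$ contain no common zero of $D_K$ and $N_K$. Then $\Lambda$ is sufficient in each of the following cases.

(a) With $n(t)=\#\{\lambda\in\Lambda:|\lambda|\le t^2\}$, the following function of $R\ge1$ is unbounded above:
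$$\int_1^R\frac{n(t)}t\,dt-\frac{2|T|}{\pi}R+\Big(r_T-\frac12\Big)\log R. \tag{1}$$

(b) $\Lambda=\operatorname{spec}L$, the potential is integrable and coprime on $T$, and either $|K|>|T|$, or $|K|=|T|$ and $r_K\le r_T+1$.

The subspectra of [1, Theorem 3] consist of $|T|/\pi$ sequences $(n+\alpha_k+\varkappa_n)^2$, $n\in\mathbb Z$, with $(\varkappa_n)\in\ell^2$ and $r_T-1$ terms removed. For them (1) equals $\frac12\log R+O(1)$, so they are sufficient.

### 1.2. Previous results

On an interval, two spectra determine the potential (Borg), and one suffices if half of the potential is known (Hochstadt–Lieberman [2]).

On a tree, uniqueness from boundary data is due to Belishev [3], Brown–Weikard [4] and Yurko [5]. Yurko uses the least data: as many spectra as there are boundary vertices. Bondarenko and Shieh [6] save one spectrum when one edge is known. For stars with small $H^1$ potentials, [7] uses two reflection coefficients. The recent stability theorems [8, 9, 10] still use Yurko's amount of data.

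For the partial problem, Bondarenko [1, Theorems 2 and 3] proved, for commensurate lengths and singular potentials, that subspectra of $L$ and of $b-1$ operators $L_v$ determine $q$. I know of no later reduction of this number for general trees. The same paper asks whether Yurko's data are minimal, and notes that this is open even for a star with three edges.

### 1.3. New results

Section 3 defines an explicit set $\mathcal L$ of length vectors, depending on the shape of $T$ and its boundary conditions. Call an edge a *twin* if it ends in a Dirichlet leaf that has a Dirichlet sibling.

**Theorem A (one subspectrum).** The set $\mathcal L$ has full Lebesgue measure. For $l\in\mathcal L$ and generic $q\in L^1(T)$, every $\tilde q\in L^1(T)$ with $\tilde m_T=m_T$ equals $q$ on all edges that are not twins.

In particular, if $T$ has no twins, **one sufficient subspectrum of $L$ determines $q$**.

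For example, let all boundary conditions be Neumann, $|K|\ge|T|$ and $l\in\mathcal L$. Then a generic potential on $G$ is determined by its restriction to $K$ and the spectrum of $L$. This is the Hochstadt–Lieberman theorem on a tree.

**Theorem B (one subspectrum and one number).** Let $q\in L^1(G)$, with twins allowed. Suppose that either

1. $l\in\mathcal L$ and $q$ is coprime on $T$; or
2. the $l_e$ are commensurate and $q$ is separated. For such lengths the separated potentials are open and dense in $L^1(T)$.

Then $\mathcal F=\{\tilde q\in L^1(T):\tilde m_T=m_T\}$ is at most countable. Moreover:

(a) For almost every $h\in\mathbb R^{\partial G}$, $q$ is determined by one sufficient subspectrum of $L$ and the lowest eigenvalue of the problem with Robin conditions $\partial_\nu y(v)+h_vy(v)=0$, $v\in\partial G$.

(b) Let $J$ be any set of $b-1$ leaves of $T$. For all but countably many $\tau\in\mathbb R$, the potential $q+\tau1_K$ is determined by one sufficient subspectrum of its operator $L$ and the lowest eigenvalues of its operators $L_v$, $v\in J$.

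Part (b) replaces each additional infinite subspectrum of [1] by a single number.

**Theorem C (singular potentials, all lengths).** Let $J$ be a set of leaves of $T$. Suppose that either

1. $|J|\ge b-1$ and $q$ is coprime on $T$; or
2. $J$ omits no two sibling leaves and $q$ is nonresonant.

Then sufficient subspectra of $L$ and of $L_v$, $v\in J$, determine $q$.

Case 1 extends the theorem of [1], under its assumptions $(A_1)$–$(A_4)$, to arbitrary lengths. Case 2 needs only $1+b-s$ subspectra, where $s$ is the number of vertices adjacent to leaves. For a comb rooted at one end this is two, whatever $b$ is.

**Theorem D (sharpness).**

(a) If $J$ omits two sibling leaves, then every singular $q$ has a different competitor with the same spectra of $L$ and all $L_v$, $v\in J$.

(b) If $|J|\le b-2$, some piecewise constant $q$ has a continuum of such competitors.

In both parts, if $q$ is integrable and the two omitted leaves used are Dirichlet, the competitors are integrable.

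So the condition on $J$ in case 2 of Theorem C is necessary. Taking $J=\emptyset$ shows that Theorem A cannot be extended to twins or to singular competitors, and that the extra eigenvalue in Theorem B(a) cannot in general be dropped. Symmetric trees show that Theorem A needs some restriction on the lengths. I do not know whether Theorem B holds for all lengths.

**Corollary (Borg's theorem on a tree).** Let $w$ be a boundary vertex of $T$, with no known part. Under the hypotheses of Theorem A, and without twins, the two spectra with the Dirichlet and the Neumann condition at $w$ determine $q$. Under the hypotheses of Theorem B, they do so together with the lowest Robin eigenvalue, for almost every $h$.

This answers the minimality question of [1] in two senses. None of the additional spectra can be dropped for all potentials, by the construction in Theorem D(b). For generic potentials the system is far from minimal. On a three-edge star, two spectra suffice if the edges not containing $w$ have different lengths and are not both Dirichlet.

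Distributing the poles of a Weyl function among subtrees is an idea of Pivovarchik [11] and Gesztesy–Simon [12], who prescribe the distribution through additional spectra. Here we show that, for almost all lengths, two distributions differ in only finitely many poles, and that a finite exchange generically violates a vertex condition.

## 2. Preliminaries

A singular potential on $X$ is a real bounded functional $q$ on $H^1(X)$. The operator is defined by the form $\int|y'|^2+q(|y|^2)$. This includes the coefficients $(\sigma_j,\gamma_j)$ of [1]. We ignore point masses at leaves that are Dirichlet in all problems under consideration, since they do not affect the operators.

On a union of sibling branches, $q=\sum q_B$, uniquely up to moving point masses at the root between summands. Write a branch as $B=e\cup X$, where $e=[0,l_e]$ is its first edge. Then $X$ is a leaf or a union of at least two siblings. There is a unique decomposition
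$$q_B(\varphi)=-\int_e\sigma\varphi'+q_X(\varphi|_X),\qquad \sigma\in L^2(e).$$
For singular potentials, primes on solutions denote the quasi-derivative $dy/dx-\sigma y$. For integrable potentials we use ordinary restrictions and derivatives.

Let $C,S$ be the solutions on $e$ with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. At a Dirichlet leaf put $(D,N)=(0,1)$. At a Neumann leaf carrying a point mass (Robin constant) $\gamma$, put $(D,N)=(1,\gamma)$. For $B=e\cup X$, with solutions evaluated at $l_e$,
$$D_B=S'D_X+SN_X,\qquad N_B=C'D_X+CN_X. \tag{2}$$
This transformation has determinant one. For a union $X$ of siblings $B$,
$$D_X=\prod_BD_B,\qquad N_X=\sum_BN_B\prod_{B'\ne B}D_{B'},\qquad m_X=\sum_Bm_B. \tag{3}$$

We use the following standard facts [1, 8, 13].

- The eigenvalues of $L$ are the zeros of $\Delta=N_KD_T+D_KN_T$.
- If $X$ has an edge, $-m_X$ is a meromorphic Herglotz function. So the zeros and poles of $m_X$ are real and simple, and its residues are positive.
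- The residue of $m_B$ at $\mu$ is $\sum\psi'(0)^2$, summed over an orthonormal basis of $\mu$-eigenfunctions on $B$ with the Dirichlet condition at the root.
- A point mass $c$ at the root adds $c$ to $m_X$ and leaves $D_X$ unchanged.

Write $\lambda=\rho^2=-k^2$ with $\operatorname{Re}k\ge0$, and let $p_X\ge1$ be the degree of the root. The usual asymptotics of $C,S$ and induction in (2)–(3) give
$$|D_X|+|N_X/\rho|\lesssim|\rho|^{-r_X}e^{|X||\operatorname{Im}\rho|}\qquad(|\rho|\ge1), \tag{4}$$
$$D_X\sim c_Xk^{-r_X}e^{k|X|},\qquad m_X\sim p_Xk\qquad(\lambda\to\pm i\infty). \tag{5}$$
Here $c_X>0$ is independent of $q$. For integrable $q$ one has $m_X=p_Xk+o(1)$.

By the Phragmén–Lindelöf principle, an entire function of order less than one that is $o(|\lambda|)$ on the imaginary axis is constant. We call this (PL). With (4)–(5) it gives
$$\tilde D_X/D_X\ \text{entire}\quad\Longrightarrow\quad\tilde D_X=D_X, \tag{6}$$
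and likewise for $N_X$.

**Lemma 2.**

(a) $q$ is coprime on $X$ if and only if $D_B,D_{B'}$ have no common zero for all siblings $B,B'$ in $X$. In that case the zeros of $D_X$, and of each $D_B$, are simple and are exactly the poles of the corresponding Weyl function.

(b) If $q$ is coprime on $X$ and $\tilde m_X=m_X$, then $(\tilde D_X,\tilde N_X)=(D_X,N_X)$. In particular $\tilde q$ is coprime.

(c) If $B=e\cup X$ and $\tilde m_B=m_B$, then $\tilde\sigma=\sigma$ on $e$ (in the integrable case, $\tilde q=q$ on $e$), and $\tilde m_X=m_X$.

*Proof.* (a) The map (2) is invertible. In (3), $(D_X,N_X)$ vanishes exactly when some $(D_B,N_B)$ vanishes or two of the $D_B$ vanish. Use induction and the simplicity of the poles.

(b) The identity $N_X\tilde D_X=\tilde N_XD_X$ shows that $D_X$ divides $\tilde D_X$. Apply (6).

(c) By (2), $m_B=C/S-[S(S'+Sm_X)]^{-1}$, where the last term is absent if $X$ is a Dirichlet leaf. Hence, on the imaginary axis,
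$$C\tilde S-\tilde CS=\frac{\tilde S}{S'+Sm_X}-\frac{S}{\tilde S'+\tilde S\tilde m_X}=O(1/k).$$
By (PL), $C/S=\tilde C/\tilde S$. The zeros of $C(l_e,\cdot)$ and $S(l_e,\cdot)$ determine $\sigma$, by Borg's theorem in the form of Hryniv–Mykytyuk [14]. Now invert (2). ∎

**Lemma 3.** Nonresonance is generic, for all lengths and in both classes of potentials.

*Proof.* Order the edges so that each comes after all edges beyond it, and choose the $t_e$ in this order. Suppose the earlier branches have disjoint zero sets, and let $B=e\cup X$ be the next one. By Lemma 2(a), $(D_X,N_X)$ never vanishes. A zero $\mu$ of an earlier branch is a zero of $D_B$ exactly when
$$S'(l_e,\mu-t_e)D_X(\mu)+S(l_e,\mu-t_e)N_X(\mu)=0.$$
The left side is a nonzero entire function of $t_e$, so only countably many $t_e$ are excluded. Eigenvalues are continuous in $(t_e)$, so the exceptional set is Borel. It is null by Fubini's theorem. ∎

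*Proof of Proposition 1.* We follow the classical argument of [2, 15]. Put $F=N_T\tilde D_T-\tilde N_TD_T$. At a point of $\Lambda$, the nonzero vector $(N_K,D_K)$ annihilates both $(D_T,N_T)$ and $(\tilde D_T,\tilde N_T)$. Thus $F=0$ on $\Lambda$.

(a) If $F\not\equiv0$, Jensen's formula for $F(\rho^2)$ and (4) give
$$2\int_1^R\frac{n(t)}t\,dt\le\frac{4|T|}\pi R+(1-2r_T)\log R+O(1),$$
contrary to the hypothesis.

(b) Here $q$ is coprime on both $K$ and $T$. At a zero of $\Delta=D_KD_T(m_K+m_T)$, either both or neither of $D_K,D_T$ vanish. In either case the zero is simple, by the Herglotz property. So $F/\Delta$ is entire. On the imaginary axis,
$$\frac F\Delta=\frac{\tilde D_T\,(m_T-\tilde m_T)}{D_K\,(m_K+m_T)}=o\big(k^{r_K-r_T-1}e^{k(|T|-|K|)}\big)=o(1).$$
By (PL), $F=0$. ∎

## 3. Only finitely many poles can be exchanged

In Sections 3 and 4 all potentials are integrable. Put
$$f_X=\rho^{r_X}D_X,\qquad g_X=\rho^{r_X-1}N_X.$$
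These also satisfy the first two formulas in (3). For $q=0$ they are the values at $x=\rho l$ of real trigonometric polynomials $f_X^0(x),g_X^0(x)$, and (2) becomes
$$g_B^0+if_B^0=e^{ix_e}(g_X^0+if_X^0). \tag{7}$$
Let $\omega_e=\frac12\int_eq$. The two-term asymptotics of $C,S$ give
$$(f_X,g_X)(\rho)=(f_X^0,g_X^0)(\rho l-\omega/\rho)+o(1/\rho) \tag{8}$$
as $\operatorname{Re}\rho\to+\infty$ in any horizontal strip.

For siblings $B,B'$ define
$$\Psi(\rho)=|f_B^0|+|f_{B'}^0|+\big|g_B^0\dot f_{B'}^0-g_{B'}^0\dot f_B^0\big|,$$
where the functions are evaluated at $\rho l$ and a dot means $d/d\rho$.

**Definition.** $\mathcal L$ is the set of $l$ such that $\rho\Psi(\rho)\to\infty$ as $\rho\to+\infty$, for every pair of siblings.

For two single edges $e,e'$, the last term of $\Psi$ is $|g_B^0g_{B'}^0(l_e-l_{e'})|$. The condition then says just that $l_e\ne l_{e'}$.

**Lemma 4.** $\mathcal L$ has full measure.

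*Proof.* Let $l$ be uniformly distributed in a compact cube in $(0,\infty)^E$. Fix $\rho\ge1$; implied constants will not depend on $\rho$. Drop the superscript $0$ and write $g_X+if_X=A_Xe^{i\theta_X}$ with $A_X\ge0$. For $B=e\cup X$, (7) gives
$$A_B=A_X,\qquad\theta_B=\rho l_e+\theta_X. \tag{9}$$
Given all other lengths, $\theta_B$ therefore has bounded density modulo $2\pi$.

*Step 1.* Fix $1<\kappa<1+1/|E|$. We claim that $\mathbb EA_B^{-\kappa}\lesssim1$ for every branch.

At a leaf $A=1$. If $X$ is the union of $B_1,\dots,B_p$, $p\ge2$, then
$$A_X=\Big|i+\sum_j\cot\theta_{B_j}\Big|\prod_jA_{B_j}|\sin\theta_{B_j}|.$$
Integrate first over the lengths of the first edges and substitute $u_j=\cot\theta_{B_j}$. The $A_{B_j}$ are independent. With $\langle u\rangle=(1+u^2)^{1/2}$ we obtain
$$\mathbb EA_X^{-\kappa}\lesssim\prod_j\mathbb EA_{B_j}^{-\kappa}\int_{\mathbb R^p}\Big\langle\sum_ju_j\Big\rangle^{-\kappa}\prod_j\langle u_j\rangle^{\kappa-2}\,du.$$
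Since $\kappa<1+1/p$, the function $\langle u\rangle^{\kappa-2}$ lies in $L^{p/(p-1)}$. Its $p$-fold convolution is bounded, by Young's inequality. Since $\langle u\rangle^{-\kappa}\in L^1$, the integral is finite. The claim follows by induction.

*Step 2.* Fix two siblings, indexed by $j=1,2$, with first edges of lengths $l_1,l_2$. Fix $c\ge1$ and put $\varepsilon=c/\rho$ and $\eta=\varepsilon^{1/4}$. We estimate $\mathbb P(\Psi\le\varepsilon)$ for large $\rho$.

Condition on all lengths except $l_1,l_2$. This fixes $A_j$ and $\dot\theta_j-l_j$. In any interval of values of $l_j$ of length at least $1/\rho$, the proportion on which $|f_j|=A_j|\sin\theta_j|\le\varepsilon$ is $O(\varepsilon/A_j)$. By Step 1, the part of the event where $\min(A_1,A_2)<\eta$ has probability
$$\lesssim\varepsilon^2\,\mathbb E\big[(A_1A_2)^{-1};\ \min(A_1,A_2)<\eta\big]\lesssim\varepsilon^2\eta^{\kappa-1}.$$

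On the remaining part $|g_j|\ge\eta/2$, so
$$\dot\theta_j=\frac{g_j\dot f_j-f_j\dot g_j}{g_j^2+f_j^2}=\frac{\dot f_j}{g_j}+O(\varepsilon/\eta^2),\qquad\Big|\frac{\dot f_1}{g_1}-\frac{\dot f_2}{g_2}\Big|\le\frac{4\varepsilon}{\eta^2}.$$
Thus $|\dot\theta_1-\dot\theta_2|\lesssim\varepsilon^{1/2}$. By (9), for given $l_2$ this confines $l_1$ to an interval of length $O(\varepsilon^{1/2})$. This part therefore has probability
$$\lesssim\varepsilon^{5/2}\,\mathbb E(A_1A_2)^{-1}\lesssim\varepsilon^{5/2}.$$
Altogether, $\mathbb P(\Psi(\rho)\le c/\rho)\lesssim\rho^{-2-(\kappa-1)/4}$.

*Step 3.* By Fubini's theorem, for almost every $l$ and all integers $c\ge1$,
$$\int_1^\infty\rho\,1_{\{\Psi(\rho)\le c/\rho\}}\,d\rho<\infty.$$
The function $\Psi$ is Lipschitz in $\rho$. If $\liminf\rho\Psi(\rho)<\infty$, then for some $c$ we have $\Psi\le c/\rho$ on infinitely many disjoint intervals $[\rho_n,\rho_n+1/\rho_n]$. Each contributes at least one to the integral, a contradiction. ∎

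**Lemma 5.** Let $l\in\mathcal L$, and let $X$ be the union of the branches starting at some vertex of $T$. Suppose $q$ is coprime on $X$ and $\tilde m_X=m_X$. Write $a_\mu$ for the residue of $m_X$ at $\mu$.

For each of these branches $B$ there are finite sets $\mathcal O$ of poles of $m_B$ and $\mathcal I$ of poles of its siblings, with $|\mathcal O|=|\mathcal I|$, such that
$$\tilde D_B=D_B\frac{\prod_{\mu\in\mathcal I}(\lambda-\mu)}{\prod_{\mu\in\mathcal O}(\lambda-\mu)},\qquad\tilde m_B=m_B+\sum_{\mu\in\mathcal O\cup\mathcal I}\frac{c_\mu}{\lambda-\mu}. \tag{10}$$
Here $c_\mu=-a_\mu$ on $\mathcal O$ and $c_\mu=a_\mu$ on $\mathcal I$.

*Proof.* By Lemma 2, for either potential each pole of $m_X$ belongs to exactly one branch. Suppose a large pole $\mu=\rho^2$ belongs to $B$ for $q$ and to $B'\ne B$ for $\tilde q$. Then $f_B=\tilde f_{B'}=0$ at $\rho$, and
$$\frac{a_\mu}{2\rho^2}=\frac{g_B}{\dot f_B}=\frac{\tilde g_{B'}}{\dot{\tilde f}_{B'}}.$$
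By (8) and Cauchy's estimate for derivatives, $\Psi(\rho)=O(1/\rho)$. Since $l\in\mathcal L$, only finitely many poles change branch.

Let $\mathcal O$ be the poles that $B$ loses and $\mathcal I$ those that it gains. By Hadamard's theorem, the first formula in (10) holds up to a constant factor. By (5), the factor is one and $|\mathcal O|=|\mathcal I|$. The two sides of the second formula differ by an entire function that tends to zero on the imaginary axis. Apply (PL). ∎

## 4. Proof of Theorem A

Let $B$ be a branch with first edge $e$, and write $S_\mu=S(\cdot,\mu)$ on $e$. For finite sets $\mathcal O$ of poles of $m_B$ and $\mathcal I$ of poles of its siblings, define $c_\mu$ as above. Define a matrix and a vector indexed by $\mathcal O\cup\mathcal I$:
$$M_{\mu\nu}=\frac{\delta_{\mu\nu}}{c_\mu}+\int_eS_\mu S_\nu,\qquad s_\mu=S_\mu(l_e).$$
They involve only $q$, not the competitor.

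**Lemma 6.** If (10) holds with $\mathcal O\neq\emptyset$, then
$$\det M\ne0\quad\text{and}\quad s^\top M^{-1}s=0. \tag{11}$$

*Proof. Step 1: $\tilde\omega_e=\omega_e$.* By (10), $\tilde f_B-f_B$ and $\tilde g_B-g_B$ are $O(\rho^{-2})$ as $\rho\to+\infty$. Expand
$$g_B^0+if_B^0=\sum_\epsilon\beta_\epsilon e^{i\epsilon\cdot x}$$
over sign vectors $\epsilon$ indexed by the edges of $B$. By (7), only $\epsilon_e=1$ occurs. By (8), the exponential sum
$$\sum_\epsilon\beta_\epsilon\,\epsilon\cdot(\tilde\omega-\omega)\,e^{i\rho\,\epsilon\cdot l} \tag{12}$$
tends to zero, so it vanishes identically. If $B=e$, this proves the claim.

Otherwise $B=e\cup X$ with $p=p_X\ge2$. The extreme frequencies $l_e\pm|X|$ come only from $\epsilon=(1,\pm(1,\dots,1))$. By (5), the coefficient $\beta$ of $e^{i\rho|X|}$ in $f_X^0(\rho l)$ is nonzero, and its coefficient in $g_X^0(\rho l)$ is $ip\beta$. Both functions are real, so the two extreme $\beta_\epsilon$ are $i(1+p)\beta$ and $i(1-p)\bar\beta$. Neither is zero. The vanishing of (12) gives
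$$(\tilde\omega_e-\omega_e)\pm\sum_{e'\subset X}(\tilde\omega_{e'}-\omega_{e'})=0$$
for both signs, which proves the claim.

*Step 2: the Gelfand–Levitan argument.* There is a Volterra operator $P$ on $L^2(e)$ such that $\tilde S(\cdot,\lambda)=(1+P)S(\cdot,\lambda)$. Its kernel is continuous for $y\le x$, and $P(x,x)=\frac12\int_0^x(\tilde q-q)$ [16]. By Step 1, $P(l_e,l_e)=0$.

Parseval's identity on $B$, for real $\varphi$ supported in $e$, reads
$$\|\varphi\|^2=\sum_\mu\big(\operatorname{res}_\mu m_B\big)(\varphi,S_\mu)^2. \tag{13}$$
Apply it to both potentials and use (10). With $R=\sum_{\mathcal O\cup\mathcal I}c_\mu(\cdot,S_\mu)S_\mu$, we obtain
$$(1+P)(1+R)(1+P^*)=1.$$
Thus $1+R$ is invertible, which is equivalent to $\det M\ne0$.

Also $(1+P)(1+R)=(1+P^*)^{-1}$, so the kernel of $P+R+PR$ vanishes for $y<x$. By continuity,
$$(1+R)P(l_e,\cdot)=-R(l_e,\cdot).$$
The solution is $P(l_e,\cdot)=-\sum_\mu(M^{-1}s)_\mu S_\mu$. Evaluating at $l_e$ gives (11). ∎

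**Lemma 7.** For generic $q$, condition (11) fails for all nonempty finite $\mathcal O,\mathcal I$ and every branch $B$ other than a single edge ending in a Dirichlet leaf.

*Proof.* Specify $\mathcal O$ and $\mathcal I$ by naming branches and ordinal numbers of their eigenvalues. There are countably many choices; fix one.

The set of $(t_e)$ for which $q+\sum t_e1_e$ is nonresonant and satisfies (11) is Borel. Start at a point of this set, and add the same constant $\tau$ to the potential on all siblings of $B$. By Lemma 3 and Fubini's theorem, it suffices to show that (11) holds for only countably many $\tau$. The shift translates $\mathcal I$ by $\tau$. It does not change $\mathcal O$, the weights $c_\mu$, or the potential on $B$.

First, $s_{\mathcal O}\ne0$. Indeed, write $B=e\cup X$. If $D_B(\mu)=S(l_e,\mu)=0$, then $D_X(\mu)=0$ by (2). This is impossible at a Neumann leaf, and otherwise it contradicts nonresonance.

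Write $M$ in blocks corresponding to $\mathcal O$ and $\mathcal I$:
$$M=\begin{pmatrix}-Z&Q\\Q^\top&Y\end{pmatrix}.$$
Here $Y>0$. The matrix $Z$ is independent of $\tau$, and $Z\ge0$ by (13). When $M$ is invertible, $Z+QY^{-1}Q^\top$ is positive definite and
$$s^\top M^{-1}s=s_{\mathcal I}^\top Y^{-1}s_{\mathcal I}-u^\top(Z+QY^{-1}Q^\top)^{-1}u,\qquad u=s_{\mathcal O}-QY^{-1}s_{\mathcal I}.$$

As $\tau\to+\infty$, $S(\cdot,\mu+\tau)\to0$ uniformly. Hence $Q\to0$, $s_{\mathcal I}\to0$ and $u\to s_{\mathcal O}$, while $Y^{-1}$ stays bounded. For all large $\tau$ with $\det M\ne0$, it follows that
$$s^\top M^{-1}s\le-\frac{|s_{\mathcal O}|^2}{2(\|Z\|+1)}<0.$$
The entries of $M$ and $s$ are entire in $\tau$, and $\det M\ne0$ at $\tau=0$. So $s^\top M^{-1}s$ is a nonzero meromorphic function of $\tau$ and has only countably many zeros. ∎

*Proof of Theorem A.* Lemma 4 gives the first assertion. Let $q$ be nonresonant and as in Lemma 7. We proceed outward from $w$.

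Suppose $\tilde m_X=m_X$, where $X$ is the union of the branches starting at a vertex. By Lemmas 5–7, $\tilde m_B=m_B$ for each of them that is not a single edge ending in a Dirichlet leaf. If there is exactly one such edge, the equality holds for it too, by subtraction.

For every branch with $\tilde m_B=m_B$, Lemma 2(c) gives $\tilde q=q$ on its first edge and equality of the Weyl functions at the next vertex. The induction reaches all edges except the twins. ∎

## 5. Proof of Theorem C

A superscript $v$ indicates the boundary conditions of $L_v$. It suffices to prove the following.

**Proposition 8.** Under either hypothesis of Theorem C, the equalities $\tilde m_T=m_T$ and $\tilde m_T^v=m_T^v$, $v\in J$, imply $\tilde q=q$.

*Proof.* For a leaf $v$ of a branch $B$, induction in (2)–(3) gives
$$N_BD_B^v-N_B^vD_B=\pm\prod_{B'}D_{B'}^2. \tag{14}$$
The product is over the branches $B'\subset B$ that leave the path from the root of $B$ to $v$.

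Call $B$ *visible* if, for every zero $\mu$ of $D_B$, some $v\in J\cap B$ has $D_B^v(\mu)\ne0$. This holds whenever $v$ can be chosen so that (14) is nonzero at $\mu$. We claim that at each vertex at most one branch is not visible.

In case 1, every branch with all its leaves in $J$ is visible. Indeed, given $\mu$, at most one branch at each vertex has $D(\mu)=0$. Walk outward, following that branch whenever it exists. The leaf reached makes (14) nonzero at $\mu$. At most one branch at a vertex contains the omitted leaf.

In case 2, nonresonance and (14) show that every branch meeting $J$ is visible. A branch with more than one edge contains two sibling leaves, so it meets $J$. Among the single-edge branches at a vertex, at most one misses $J$. This proves the claim.

Now let $X$ be the union of the branches starting at a vertex. Suppose $\tilde m_X=m_X$ and $\tilde m_X^v=m_X^v$ for $v\in J\cap X$. By Lemma 2, $\tilde D_X=D_X$.

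Let $B$ be visible, let $D_B(\mu)=0$, and choose $v$ as in the definition. The function
$$m_X^v=m_B^v+\sum_{B'\ne B}m_{B'}$$
is regular at $\mu$, and hence so is $\tilde m_X^v$. All residues are positive, so no $\tilde m_{B'}$ with $B'\ne B$ has a pole at $\mu$. Thus $\mu$ is a pole of $\tilde m_B$. By (6), $\tilde D_B=D_B$. Division gives the same equality for the remaining branch.

Each $\tilde m_B-m_B$ is therefore entire, and it is constant by (5) and (PL). These constants sum to zero. We make them all zero by moving point masses at the root in the decomposition of $\tilde q$. Subtraction then gives $\tilde m_B^v=m_B^v$ for $v\in J\cap B$.

Lemma 2(c) identifies $\sigma$ on the first edges, and (2) carries all the equalities to the next vertices. At a leaf that is Neumann in one of the problems, the Weyl function equals the point mass. The other point masses are ignored by convention. ∎

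## 6. Proof of Theorem B

### 6.1. Countability in case 1

Use induction on the number of edges. For each branch $B=e\cup X$ at the root, Lemma 5 leaves countably many possibilities for $\tilde m_B$. By Lemma 2, members of $\mathcal F$ with the same $\tilde m_B$ agree on $e$, have the same $\tilde m_X$, and are coprime on $X$. By induction they have only countably many restrictions to $X$.

### 6.2. Commensurate lengths

Rescale so that all $l_e$ are integers. Let $\mu_j(B,q)$ be the ordered eigenvalues of $B$ with the Dirichlet condition at its root. Normalized eigenfunctions are bounded uniformly in $j$ and in $q$ from bounded subsets of $L^1$. Differentiating the eigenvalues along a segment therefore gives, on such subsets,
$$\sup_j|\mu_j(B,q)-\mu_j(B,\tilde q)|\lesssim\|q-\tilde q\|_1. \tag{15}$$
In particular, separation is an open condition.

*Density.* Let $q$ be bounded. For zero potential, the positive eigenvalues of all branches lie in finitely many sequences $(\alpha+2\pi n)^2$, $0\le\alpha<2\pi$. The gaps between distinct such numbers tend to infinity.

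Along one sequence, the eigenfunctions on $B$ have the form $a_e\cos\rho x+b_e\sin\rho x$, with a space of coefficients independent of $n$. By the Riemann–Lebesgue lemma, the Gram matrix and the matrix of $q$ on this space converge, the former to a positive definite matrix. First-order perturbation theory now gives eigenvalues $(\alpha+2\pi n)^2+z+o(1)$, with $z$ in a finite set.

Hence the set of differences between the eigenvalues of two siblings has countable closure. We can therefore separate the siblings at a vertex by adding an arbitrarily small constant on each whole branch. This preserves separation inside each branch. Working from the leaves to the root proves density.

*A separated $q$ is isolated in $\mathcal F$.* Let $\tilde q\in\mathcal F$ be close to $q$, and suppose $\tilde m_X=m_X$ at some vertex. For a branch $B$ starting there, every zero of $\tilde D_B$ is a zero of $D_X$. By (15) it is close to a zero of $D_B$, so by separation it is a zero of $D_B$. Then (6) and (PL) give $\tilde D_B=D_B$ and $\tilde m_B=m_B$. Lemma 2(c) and induction give $\tilde q=q$.

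*If $q$ is separated, so is every $\tilde q\in\mathcal F$.* Fix $\alpha$, and let $U_n$ be the disc of small fixed radius about $\alpha+2\pi n$. For holomorphic $\varphi,\psi$ put
$$[\varphi,\psi]=\prod|z-z'|,$$
over the zeros $z$ of $\varphi$ and $z'$ of $\psi$ in $U_n$, with multiplicity. This expression is symmetric.

Let $X$ have at least one edge. By (8) and Hurwitz's theorem, for large $n$ each of $f_X,g_X$ is, on $U_n$, a monic polynomial times a function bounded above and below uniformly in $n$. The roots lie in $U_n$, and the degree is independent of $n$ and of the potential. For these functions, therefore,
$$[\varphi,\psi]\asymp\prod_{\varphi(z)=0}|\psi(z)|.$$

For a single edge, $[f_B,g_B]=1$. For any other branch $B=e\cup X$, write $f_B=af_X+a'g_X$ with $a=S'$ and $a'=\rho S$. If the radius is small, one of $|a|,|a'|$ is bounded below on $U_n$. Suppose it is $|a|$. By (2), $ag_B=g_X$ at the zeros of $f_B$, and $f_B=af_X$ at the zeros of $g_X$. Hence
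$$[f_B,g_B]\asymp[f_B,g_X]\asymp[f_X,g_X].$$
If it is $|a'|$, use $a'g_B=-f_X$ at the zeros of $f_B$, and $f_B=a'g_X$ at the zeros of $f_X$. Again $[f_B,g_B]\asymp[f_X,g_X]$.

For a union $X$ of siblings, $g_X=g_B\prod_{B'\ne B}f_{B'}$ at the zeros of $f_B$. Induction now yields
$$[f_T,g_T]\asymp\prod_{\{B,B'\}}[f_B,f_{B'}]^2, \tag{16}$$
where the product is over all pairs of siblings in $T$.

The left side of (16) is the same for $q$ and $\tilde q$, by Lemma 2(b). The right sides contain equally many factors $|z-z'|$. Each factor is $O(1/n)$, by comparison with the zero potential in (15). For $q$, each factor is also $\gtrsim1/n$, by separation. So the same lower bound holds for $\tilde q$.

Since $\lambda=\rho^2$, this separates the large eigenvalues of siblings for $\tilde q$. The finitely many others are distinct by coprimality. Thus $\tilde q$ is separated.

Every point of $\mathcal F$ is therefore isolated. Since $L^1$ is separable, $\mathcal F$ is countable.

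### 6.3. The additional eigenvalues

A competitor sharing a sufficient subspectrum of $L$ restricts to a member of $\mathcal F$. By countability, it is enough to exclude one fixed $\tilde q\in\mathcal F\setminus\{q\}$. Proposition 8 provides $v\in J$ with $\tilde m_T^v\not\equiv m_T^v$, for any set $J$ of $b-1$ leaves.

For each of the boundary conditions considered, the lowest eigenvalue $\lambda_1$ on $G$ is simple, and its eigenfunction is positive away from the Dirichlet leaves [13]. Hence $\lambda_1$ is strictly increasing in $\tau$ and in each Robin constant. It also lies strictly below the spectrum obtained by imposing the Dirichlet condition at $w$. Consequently
$$m_T(\lambda_1)=-m_K(\lambda_1),$$
with both sides finite. If $\tilde\lambda_1=\lambda_1$, then $\lambda_1$ is a zero of $m_T-\tilde m_T$ for those boundary conditions.

(b) The function $m_T^v-\tilde m_T^v$ has countably many zeros and does not depend on $\tau$. By strict monotonicity, the lowest eigenvalue of $L_v$ is one of them for only countably many $\tau$.

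(a) The expression $N_T\tilde D_T-\tilde N_TD_T$ is a polynomial in the initial vectors $(D,N)$ at the leaves, homogeneous in each of them. It is nonzero for the vectors of $L_v$ and some $\lambda$. It is therefore nonzero for almost every choice of Robin vectors $(1,h_u)$ at the leaves $u$ of $T$.

Fix such a choice, and fix all but one of the Robin constants on $K$. As in (b), $\tilde\lambda_1=\lambda_1$ for only countably many values of the last constant. The set of $h$ with $\tilde\lambda_1=\lambda_1$ is closed, so it is null by Fubini's theorem. ∎

*Proof of the Corollary.* For coprime $q$, the zeros of $D_T$ and $N_T$ are simple. By (6) and its analogue for $N_T$, the two spectra determine $m_T$. Apply Theorem A, or the proof of Theorem B(a) with $m_K$ replaced by the Robin constant $h_w$. ∎

## 7. Proof of Theorem D

We use the classical double commutation formula [17], which can be checked by differentiation. On $[0,\ell]$, let $\phi=(\phi_j)$ be real solutions at distinct real values $z_j$, satisfying a common boundary condition at $0$. Suppose
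$$M(x)=\operatorname{diag}(1/c_j)+\int_0^x\phi\phi^\top$$
is invertible on $[0,\ell]$, and put $\Phi=\phi^\top M^{-1}\phi$. Given a solution $y$ at $\lambda$, let $W$ satisfy
$$\frac{dW_j}{dx}=\phi_jy,\qquad(z_j-\lambda)W_j=\phi_jy'-\phi_j'y.$$
With $u=M^{-1}W$, the formulas
$$\hat y=y-\phi^\top u,\qquad\hat y'+\Phi\hat y=y'-\phi'^\top u \tag{17}$$
give a solution for the potential $q-2\,d\Phi/dx$. Quasi-derivatives here are taken with the original $\sigma$. We also add point masses $-\Phi(0)$ at $0$ and $\Phi(\ell)$ at $\ell$, to absorb the term $\Phi\hat y$. They are irrelevant at Dirichlet leaves, which gives the last assertion of the theorem.

**(a)** Let $m_1,m_2$ be the Weyl functions of the two sibling edges, and take $\phi_j=S(\cdot,z_j)$. If (17) preserves the condition at the leaf, evaluation at $0$ shows that it adds $\sum c_j/(\lambda-z_j)$ to the Weyl function.

Suppose $m_1,m_2$ have a common pole. Use that one value, with a small weight $c$ on one edge and $-c$ on the other. Then $W(\ell)=0$, so the leaf conditions are preserved.

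Otherwise choose a pole $z_j$ of $m_j$ with residue $a_j$, for $j=1,2$. On the first edge take $c_1=-a_1$ and $c_2=a_2$. Then $M_{22}>0$, $M_{11}<0$ on $[0,\ell)$, and $M_{11}(\ell)=0$. Also $M_{12}(\ell)\ne0$, because $z_2$ is not an eigenvalue of this edge. So $\det M<0$ throughout.

Since $W_1(\ell)=0$, we get $u_2(\ell)=0$. The data (17) at $\ell$ are thus those of $y-u_1(\ell)\phi_1$, which satisfies the leaf condition. Make the opposite exchange on the second edge.

In both cases $m_1$ changes, while $m_1+m_2$ and, by (6), $D_1D_2$ do not. By (2)–(3), the characteristic functions of $L$ and of all $L_v$, $v\in J$, are unchanged.

**(b)** Identify the path between two omitted leaves with $[0,\ell]$. On its edges put $q=-(\pi/l_e)^2$, except that $q=-(\pi/(2l_e))^2$ on an edge ending in a Neumann leaf. Put $q=0$ elsewhere. Along the path there is a nonzero $C^1$ solution $\phi$ at $z=0$ that satisfies both end conditions and vanishes at all interior vertices.

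Apply (17) with this one function and any $c>0$. For an eigenfunction $y$ of $L$ or $L_v$, take $W=\int_0^x\phi y$, and leave $y$ unchanged off the path. The Wronskian $\phi y'-\phi'y$ is continuous at the interior vertices, so $W$ satisfies the required identities.

At those vertices $\hat y=y$, and $\hat y'$ has the same jump as $y'$. Both end conditions are preserved as well. So $\hat y$ is an eigenfunction of the new operator with the same eigenvalue.

The map $y\mapsto\hat y$ is the identity plus a Volterra operator, hence invertible on $L^2(G)$. It therefore maps a complete system of eigenfunctions to a complete system, and the spectra agree. Different values of $c$ give different potentials. ∎
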